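\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{sp}

\begin{document}

\title[Cantor spectrum on Cayley graphs of Grigorchuk's group]{Cantor spectrum and aperiodic order on Cayley graphs of Grigorchuk's group}
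\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Schr\"odinger operators with aperiodic order occur in the regular representation of Grigorchuk's group $G$. This includes the anisotropic Laplacians of the Schreier graphs of $G$ itself. We obtain a Cayley graph of $G$ with signed rational weights whose spectrum is a Cantor set of Lebesgue measure zero. We also obtain unweighted Cayley graphs of $G$ with Cantor spectrum in an interval and with a singular continuous part of mass arbitrarily close to one. For other generating sets the absolutely continuous part, or the pure point part, has mass arbitrarily close to one. The proofs rest on a unitary element of the group algebra that simulates a copy of itself placed deeper in the tree.
\end{abstract}

\maketitle

\section*{Introduction}
This article carries the spectral theory of aperiodic order from the Schreier graphs of Grigorchuk's group $G$ over to its Cayley graphs.

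The group $G=\langle a,b,c,d\rangle$ is a torsion group of intermediate growth acting on the binary tree \cite{Gri}. Its Schreier graphs on the boundary of the tree look like lines, and their spectra were first computed, for equal weights on $b,c,d$, by Bartholdi and Grigorchuk \cite{BG}. Grigorchuk, Lenz and Nagnibeda \cite{GLN} identified the weighted Laplacians of these graphs with Schr\"odinger operators over a substitution subshift. For non-degenerate anisotropic weights they deduced that the spectrum is a Cantor set of Lebesgue measure zero, and that it is almost surely singular continuous.

The question behind this line of work is whether such spectra occur on the group itself. The existence of Cantor spectrum on a Cayley graph is recorded as an open problem in \cite{DG2,GNP}, and \cite{GNP} also asks how the spectrum depends on the generators and their weights. For the standard generators of $G$ the spectrum consists of two intervals \cite{DG1}. The known examples of wilder behavior come from lamplighter groups. There one finds pure point spectral measure \cite{GZ}, a spectrum consisting of an interval and a sequence of isolated points \cite{GS}, and singular continuous spectral measure, by unpublished work of Grabowski and Vir\'ag (see \cite{GNP,KV,Bor}). These examples rest on Fourier analysis on an infinite abelian normal subgroup, on which an element of infinite order acts. The group $G$ has neither.

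We show that $G$ nevertheless has all of these features. There is a self-adjoint element of $\QQ[G]$, with support generating $G$, whose spectrum on $\ell^2(G)$ is exactly the Julia set of $(z^3-21z)/4$. This is a Cantor set of measure zero (Theorem \ref{cantor}). The density of states of every operator of \cite{GLN} is, up to a factor as close to one as we wish, the continuous part of the spectral measure of an element of $\RR[G]$ (Theorem \ref{schreier}). For each of the three spectral types and each $\eps>0$, some unweighted Cayley graph of $G$ has a part of this type of mass greater than $1-\eps$. In the singular continuous case this part lies in an interval in which the spectrum is a Cantor set of measure zero (Theorem \ref{types}). For a larger torsion group of intermediate growth the spectrum in such an interval is purely singular continuous (Theorem \ref{pure}). We know of no earlier example in the literature of Cantor spectrum or of singular continuous spectrum in the regular representation of a group of intermediate growth.

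These results have limits. The weights in Theorem \ref{cantor} are allowed to be negative. For unweighted graphs, a part of the spectral measure of mass less than $\eps$ is left undetermined, so we do not claim that their whole spectrum is a Cantor set. The generating sets are very large.

The main step is Theorem \ref{realization}, proved in Section \ref{connecting}. For a class of substitutions containing that of \cite{GLN}, it produces a unitary and a partition of unity in $\QQ[G]$ that behave like the shift and the letters of the subshift. The only error is a contribution of small mass from periodic approximants, and this error cannot be removed (Remark \ref{sharp}). The unitary is a clock with $N$ positions which applies one elementary operation at each position. One full turn of the clock carries out one step of a second unitary of the same form, whose clock is stored further down the tree. That unitary drives a third one, and so on. In this way a single finitely supported element contains all scales of the substitution.

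Several ideas are borrowed. Computations inside group rings were introduced by Grabowski \cite{Gra}, following Austin \cite{Aus}, for groups of lamplighter type. Self-simulation goes back to G\'acs \cite{Gac} for cellular automata and to Durand, Romashchenko and Shen \cite{DRS} for tilings. We use Barrington's commutator trick \cite{Bar}, and our registers have arbitrary initial content, as in catalytic computation \cite{BCKLS}.

We write the proofs for $G$, but Theorems \ref{realization}, \ref{schreier} and \ref{types} only use a finitely generated subgroup $K$ that contains a copy of $K\wr C_2$. They therefore hold as well for every finitely generated regular branch group whose branching subgroup contains an involution, and for Thompson's group $V$.

\section{Grigorchuk's group, its group algebra and the associated Laplacians}\label{group}
This section collects what we need about $G$ and reduces questions about unweighted Cayley graphs to questions about the group ring. Throughout, $\NN=\{0,1,2,\ldots\}$ and $C_2$ is the group of order two.

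\subsection{The group $G$ and the subgroup $K$}
The group $G$ acts on the tree $\{0,1\}^*$. The generator $a$ changes the first letter of a word. The other generators fix the first letter and act on the two subtrees by
$$b=(a,c),\qquad c=(a,d),\qquad d=(1,b).$$
We use the following facts, see \cite[Chapter VIII]{Har}. The group $G$ is an infinite residually finite $2$-group generated by $a,b,c$, and the images of these elements form a basis of $G/[G,G]\cong C_2^3$. The normal closure $K\leq[G,G]$ of $(ab)^2$ has finite index, so it is finitely generated. For $g\in K$ and a vertex $v$, the automorphism $\psi_v(g)$ that acts as $g$ below $v$ and trivially elsewhere belongs to $K$.

\begin{Lemma}\label{embed}
For every finite $2$-group $F$ and every $n$, the group $F\times K^n$ embeds in $K$.
\end{Lemma}
\begin{proof}
Take an involution $g\in K$ and a vertex $v$ moved by $g$. Then $g$ and $\psi_v(K)$ generate a copy of $K\wr C_2$. By iteration, $K$ contains all $K^n$ and all iterated wreath products of $C_2$. Every finite $2$-group embeds in one of the latter.
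\end{proof}

\subsection{Laplacians, traces and corners}
Let $\Gamma$ be a group. A self-adjoint element $T=\sum T_g\,g$ of $\RR[\Gamma]$ acts on $\ell^2(\Gamma)$ by left convolution. In the terminology of \cite{GLN} it is the \emph{Laplacian} with weights $T_g$. Put $\tr T=T_1$. The \emph{spectral measure} $\mu_T$ is the probability measure with moments $\tr T^n$. As the trace is faithful on the von Neumann algebra of $\Gamma$, the support of $\mu_T$ is the spectrum $\spec(T)$, and $\mu_T$ has the same null sets as the spectral resolution of $T$. It does not change when $\Gamma$ is enlarged. If $S=S^{-1}$ is a finite generating set with $1\notin S$, then $A_S=\sum_{s\in S}s$ is the adjacency operator of the Cayley graph, and we write $\mu_S$ for its spectral measure.

An \emph{algebra} means a unital $*$-algebra over $\QQ$. It is \emph{tracial} if it is given as a subalgebra of a von Neumann algebra with a faithful normalized trace $\tr$. Examples are $\QQ[\Gamma]$, the algebra $M_n$ of rational $n\times n$ matrices with matrix units $e_{ik}$, and tensor products of these. A \emph{corner} of $\cR$ is an algebra $q\cR q$, where $q\in\cR$ is a non-zero projection.

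\begin{Lemma}\label{units}
For every $p\geq2$ there are a finite $2$-group $F$ and non-zero elements $E_{ik}\in\QQ[F]$, $0\leq i,k<p$, with $E_{ik}^*=E_{ki}$ and $E_{ik}E_{k'l}=\delta_{kk'}E_{il}$.
\end{Lemma}
\begin{proof}
Let $\Delta$ be a finite elementary abelian $2$-group with distinct elements $\eta_0,\ldots,\eta_{p-1}$, and let $F=C_2\wr\Delta$. Its base group is generated by commuting involutions $z_\eta$, $\eta\in\Delta$. The projections
$$\frac{1-z_\eta}{2}\prod_{\eta'\neq\eta}\frac{1+z_{\eta'}}{2},\qquad\eta\in\Delta,$$
are mutually orthogonal, and $\Delta$ permutes them regularly by conjugation. Let $E_{kk}$ be the one with $\eta=\eta_k$ and put $E_{ik}=\eta_i\eta_kE_{kk}$.
\end{proof}

\begin{Lemma}[Enlarging a corner]\label{corner}
Let $q\cR q$ be a corner of $\cR=M_n\otimes\QQ[K^m]$ and let $\eps>0$. There are $\theta>1-\eps$ and a $*$-homomorphism $\jmath:q\cR q\to\QQ[K]$, not necessarily unital, with $\tr\jmath(X)=\theta\tr X/\tr q$.
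\end{Lemma}
\begin{proof}
Lemmas \ref{embed} and \ref{units} give a $*$-homomorphism $\jmath_0:\cR\to\QQ[K]$ that multiplies the trace by a positive constant. With $e=\jmath_0(q)$ put
$$\jmath(X)=\sum_{i=1}^k(1-e)^{\otimes(i-1)}\otimes\jmath_0(X)\otimes1^{\otimes(k-i)}\in\QQ[K^k]\subset\QQ[K].$$
The summands lie in orthogonal corners, so $\jmath$ is a $*$-homomorphism. The trace formula holds with $\theta=1-(1-\tr e)^k$, and we take $k$ large.
\end{proof}

\subsection{Removing the weights}

\begin{Proposition}\label{unweighted}
Let $\Gamma$ be finitely generated and let $H$ be a group such that $H\times C_2^n$ embeds in $\Gamma$ for all $n$. Let $T\in\ZZ[H]$ be self-adjoint and let $\eps>0$. Then there are a finite symmetric generating set $S\not\ni1$ of $\Gamma$, an integer $\lambda$ and $\theta>1-\eps$ with
$$\mu_S=\theta\mu_{T+\lambda}+\mu',$$
where $\mu'$ is a positive measure vanishing on $[\lambda-\|T\|-1,\lambda+\|T\|+1]$.
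\end{Proposition}
\begin{proof}
Let $s_1,\ldots,s_k$ generate $\Gamma$. We will use elementary abelian $2$-groups $\Delta_0,\ldots,\Delta_n$. Let $\kappa_i$ be the sum of the non-trivial elements of $\Delta_i$. Its eigenvalues are $-1$ and $|\Delta_i|-1$, and the projection for the second has trace $1/|\Delta_i|$.

Choose $|\Delta_0|>2/\eps$ and put $D=\|T\|+2+2(k+1)|\Delta_0|^2$. For a positive integer $M$ let
$$T'=T-(1+\kappa_0)\Big(M+\sum_g|T_g|\,g\Big)\in\ZZ[H\times\Delta_0].$$
Then $T'=T$ where $\kappa_0=-1$. Fix $M$ so large that $T'\leq-D$ on the other eigenspace of $\kappa_0$. No coefficient of $T'$ is positive. Let $-\ell$ be the sum of the coefficients, and choose an even $n\geq\ell$ with $2^{n-2}\geq\ell+D$. Then $-T'=T_1+\dots+T_n$, where $T_i$ is the sum of all $g$ with $-T'_g\geq i$. Let $\Delta_1,\ldots,\Delta_n$ have the same order $Q>\max\{8,2n/\eps\}$, and embed $H\times\Delta_0\times\dots\times\Delta_n$ in $\Gamma$. Put
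$$A_1=\sum_{i=1}^n\kappa_iT_i+\Pi,\qquad\Pi=\frac12\prod_{i=1}^n(1+\kappa_i)+\frac12\prod_{i=1}^n(1-\kappa_i)-1,\qquad\lambda=2^{n-1}-1.$$
The element $\Pi$ is the sum of the products $\prod_{i\in I}\kappa_i$ over the non-empty sets $I\subset\{1,\ldots,n\}$ of even size. Hence $A_1$ is the sum of the elements of a symmetric set $S_1\not\ni1$.

Let $q$ be the projection on which $\kappa_0=\dots=\kappa_n=-1$. It commutes with $A_1$, and $\theta=\tr q>1-\eps$. Where $\kappa_1=\dots=\kappa_n=-1$ we have $A_1=T'+\lambda$. In particular $A_1q=(T+\lambda)q$. Where exactly $j\geq1$ of $\kappa_1,\ldots,\kappa_n$ equal $Q-1$, we have
$$\Pi-\lambda=2^{n-1}\big((1-Q/2)^j-1\big)+\tfrac12\delta_{jn}Q^n.$$
This has absolute value at least $2^{n-2}Q$, while $\|\sum\kappa_iT_i\|\leq\ell Q$. So on the range of $1-q$ the spectrum of $A_1$ has distance at least $D$ from $\lambda$.

As $\Gamma$ is infinite, there is $g\in\Gamma$ such that $S_2=\Delta_0\{g,gs_1,\ldots,gs_k\}^{\pm1}\Delta_0$ is disjoint from $S_1\cup\{1\}$. The set $S=S_1\cup S_2$ generates $\Gamma$. The sum $A_2$ of the elements of $S_2$ is invariant under $\Delta_0$ on both sides, so $A_2q=qA_2=0$. Moreover $\|A_2\|\leq2(k+1)|\Delta_0|^2$. Thus $A_S$ commutes with $q$. The range of $q$ contributes $\theta\mu_{T+\lambda}$ to $\mu_S$, and on its complement the spectrum of $A_S$ has distance at least $\|T\|+2$ from $\lambda$.
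\end{proof}

\section{Substitutions, their subshifts and the associated traces}\label{substitutions}
Here we describe a substitution subshift by a trace, so that it can be recognized inside a group algebra.

\subsection{Models}
Let $\cA$ be a finite alphabet. A \emph{model} in a tracial algebra is a pair $(U,P)$, where $U$ is unitary and $P=(P_\alpha)_{\alpha\in\cA}$ is a family of orthogonal projections with sum $1$. Let $\cF$ be the universal complex $*$-algebra generated by such elements $\sU,\sP_\alpha$. The \emph{distribution} of the model is the functional $h\mapsto\tr h(U,P)$ on $\cF$.

A sequence $\omega\in\cA^\ZZ$ defines a representation $\pi_\omega$ of $\cF$ on $\ell^2(\ZZ)$, in which $\sU\delta_n=\delta_{n+1}$ and $\sP_\alpha$ projects onto the sites $n$ with $\omega_n=\alpha$. A finite word $w=w_0\ldots w_{l-1}$, read cyclically, defines in the same way a representation $\pi_w$ on $\ell^2(\ZZ/l\ZZ)$. We write $\varphi_w(h)$ for the normalized trace of $\pi_w(h)$.

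Call a substitution $\zeta$ on $\cA$ \emph{admissible} if it is primitive, if all words $\zeta(\alpha)$ have the same length $p\geq2$, and if they all begin with the same letter. Its subshift $\varOmega_\zeta$ has a unique invariant probability measure $\mathbb P$, and the frequency of any word in $\zeta^n(\alpha)$ converges to the measure of its cylinder set \cite[Chapter 5]{Que}. Therefore
\begin{equation}\label{frequency}
\lim_{n\to\infty}\varphi_{\zeta^n(\alpha)}(h)=\varphi_\zeta(h):=\int_{\varOmega_\zeta}\langle\pi_\omega(h)\delta_0,\delta_0\rangle\,d\mathbb P(\omega)
\end{equation}
for all $\alpha$ and $h$. For self-adjoint $h$, the measure $\nu_h$ with moments $\varphi_\zeta(h^n)$ is the \emph{density of states} of the operators $\pi_\omega(h)$. The letter frequencies $f_\alpha=\varphi_\zeta(\sP_\alpha)$ are rational, since they form the normalized eigenvector of an integer matrix for the simple eigenvalue $p$.

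\subsection{Inflation}
Fix $m\geq1$ and put $N=p^m$. Define a $*$-homomorphism $\Xi:\cF\to M_N\otimes\cF$ by
\begin{equation}\label{xi}
\Xi(\sU)=\sum_{k=0}^{N-2}e_{k+1,k}\otimes1+e_{0,N-1}\otimes\sU,\qquad
\Xi(\sP_\alpha)=\sum_{k=0}^{N-1}\ \sum_{\alpha':\,\zeta^m(\alpha')_k=\alpha}e_{kk}\otimes\sP_{\alpha'}.
\end{equation}
The \emph{inflation} of a functional $\varphi$ on $\cF$ is $\cI\varphi=(\tr\otimes\varphi)\circ\Xi$.

\begin{Lemma}\label{inflation}
We have $\cI\varphi_w=\varphi_{\zeta^m(w)}$ for every finite word $w$. If $\varphi^{(n)}$, $n\geq1$, are distributions of arbitrary models, then $\cI^n\varphi^{(n)}\to\varphi_\zeta$ pointwise.
\end{Lemma}
\begin{proof}
The first statement follows on identifying $\delta_k\otimes\delta_i$ with $\delta_{Ni+k}$. The same identification shows that $\cI^n$ is the inflation defined with $mn$ in place of $m$. Let $h$ be a monomial with $\ell$ factors $\sU^{\pm1}$, and consider its image in $M_{N^n}\otimes\cF$. All but at most $2\ell$ diagonal entries are linear combinations of the $\sP_\alpha$, and every entry has norm at most one in every model. The functionals $\varphi^{(n)}$ and $\sum_\alpha\varphi^{(n)}(\sP_\alpha)\varphi_\alpha$ agree on the $\sP_\alpha$. Hence
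$$\Big|\cI^n\varphi^{(n)}(h)-\sum_\alpha\varphi^{(n)}(\sP_\alpha)\,\varphi_{\zeta^{mn}(\alpha)}(h)\Big|\leq4\ell N^{-n},$$
and \eqref{frequency} completes the proof.
\end{proof}

\section{Connecting the group algebra with the subshift}\label{connecting}
The aim of this section is a model in $\QQ[K]$ whose distribution consists mostly of $\varphi_\zeta$. We first set up the elementary operations. We then find an infinite sequence of memory cells in the group algebra, and finally write a program that simulates itself on these cells.

\subsection{Symmetries and gates}
A \emph{symmetry} is a self-adjoint unitary, that is, an element $1-2e$ with $e$ a projection. For commuting projections $e,e'$ put
$$(1-2e)\wedge(1-2e')=1-2ee'.$$
Thus $(1-2e)\wedge s=1-e+es$ is ``$s$ controlled by $e$''. For a set $\cS$ of symmetries, let $\langle\cS\rangle$ be its closure under the three operations
\begin{equation}\label{operations}
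s\mapsto-s,\qquad(s,s')\mapsto ss's,\qquad(s,s')\mapsto s\wedge s'\quad\text{if }ss'=s's.
\end{equation}
A projection $e$ is \emph{derivable} if $1-2e\in\langle\cS\rangle$. Boolean combinations of commuting derivable projections are derivable. In particular, a product of commuting elements of $\langle\cS\rangle$ lies in $\langle\cS\rangle$.

General unitaries can be encoded by symmetries. For a unitary $u$ in an algebra $\cR$ and distinct $i,k\in\{1,2,3,4\}$, define a symmetry in $M_4\otimes\cR$ by
$$\hat u_{ik}=e_{ik}\otimes u+e_{ki}\otimes u^*+(1-e_{ii}-e_{kk})\otimes1,\qquad\hat u=\hat u_{12}.$$

\begin{Lemma}\label{encode}
Let $\cS$ be a set of symmetries in $M_4\otimes\cR$ containing the transposition matrices and the diagonal sign matrices of $M_4$. Then $\cU=\{u:\hat u\in\langle\cS\rangle\}$ is a group. A symmetry $s\in\cR$ lies in $\cU$ if and only if $1\otimes s\in\langle\cS\rangle$.
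\end{Lemma}
\begin{proof}
If $u\in\cU$, conjugation by transpositions gives $\hat u_{ik}\in\langle\cS\rangle$ for all $i\neq k$. The identities $\hat u_{21}=\widehat{(u^*)}_{12}$ and $\hat u_{12}\hat v_{23}\hat u_{12}=\widehat{(uv)}_{13}$ show that $\cU$ is a group. For a symmetry $s$, the elements $\hat s$ and $\hat1$ commute and have product $\mathrm{diag}(s,s,1,1)$. So $s\in\cU$ if and only if this matrix lies in $\langle\cS\rangle$. It equals $\mathrm{diag}(-1,-1,1,1)\wedge(1\otimes s)$, and its product with its conjugate $\mathrm{diag}(1,1,s,s)$ is $1\otimes s$.
\end{proof}

Let $\mathfrak A\subset M_6$ be the group of signed permutation matrices with an even permutation and an even number of minus signs. It is finite and contains $-1$. It is perfect, because the alternating group $A_6$ is perfect and each diagonal matrix with two minus signs is a commutator in $\mathfrak A$. For $\gamma\in\mathfrak A$ and a symmetry $s=1-2e$ in $\cR$, define the unitary
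$$\gamma[s]=\gamma\otimes e+1\otimes(1-e)\in M_6\otimes\cR.$$
Note that $(-1)[s]=1\otimes s$. Let $\cS$ be a finite indexed family of symmetries containing $-1$. Its \emph{gates} are the elements $\gamma[s]$ with $\gamma\in\mathfrak A$ and $s\in\cS$. The \emph{name} of such a gate consists of $\gamma$ and the index of $s$. The \emph{cost} $|s|$ of a symmetry is the least $\ell$ such that every $\gamma[s]$ is a product of at most $\ell$ gates. The next lemma is Barrington's argument \cite{Bar}.

\begin{Lemma}\label{cost}
There is an absolute constant $C$ such that
$$|-s|\leq|s|+1,\qquad|ss's|\leq2|s|+|s'|,\qquad|s\wedge s'|\leq C(|s|+|s'|),$$
where $s,s'$ commute in the last inequality. In each case the required words in the gate names arise from those for $s$ and $s'$ by a fixed rule.
\end{Lemma}
\begin{proof}
We have $\gamma[-s]=\gamma[-1]\cdot\gamma^{-1}[s]$ and $\gamma[ss's]=(-1)[s]\cdot\gamma[s']\cdot(-1)[s]$. If $s$ and $s'$ commute, the commutator of $\gamma[s]$ and $\gamma'[s']$ is $(\gamma\gamma'\gamma^{-1}\gamma'^{-1})[s\wedge s']$. Now fix, once and for all, an expression of each element of $\mathfrak A$ as a product of commutators.
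\end{proof}

\subsection{A supply of memory cells}
For an algebra $\cE$, let $\cE^\NN$ be the algebra of sequences $X=(X_j)_{j\geq0}$ with pointwise operations, and put $(\sigma X)_j=X_{j+1}$. Elements of $\cE$ are identified with constant sequences.

\begin{Definition}[Supply]\label{supplydef}
Let $\cE$ be a tracial algebra with a distinguished unital copy of $M_p$, called the \emph{port}. A \emph{supply} in $\cE$ consists of a finite set $\cS$ of symmetries, a symmetry $y$ and a projection $r$, all in $\cE^\NN$, with the following properties.
\begin{itemize}
\item[(S1)] The set $\langle\cS\rangle$ contains $y$, $1-2r$ and $\sigma s$ for all $s\in\cS$.
\item[(S2)] Each $r_j$ commutes with $y_j$ and with the port.
\item[(S3)] The algebra $r_jy_jM_py_j$ commutes with the port, and with $s_i$ for all $s\in\cS$ and $i>j$.
\item[(S4)] We have $\inf_j\tr(r_0r_1\cdots r_j)>0$.
\end{itemize}
\end{Definition}

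The algebra in (S3) is the $j$-th memory cell. It exists on the range of $r_j$, and $y_j$ exchanges it with the port. By (S1) and (S3) it commutes with $r_i$ and $y_i$ for $i>j$. In particular, the $r_j$ commute with each other.

The copies of $M_p$ in Lemma \ref{units} are not unital. If we used one such copy for each $j$, then (S4) would fail. The remedy is to try many copies at each stage and to keep the unused ones in reserve.

\begin{Proposition}\label{supply}
For every $p\geq2$ there is a supply in $M_4\otimes M_p\otimes M_p\otimes\QQ[K]$, whose port is the first factor $M_p$.
\end{Proposition}
\begin{proof}
Put $\cE_0=M_p\otimes M_p\otimes\QQ[K]$. Denote the two matrix factors by $\pi$ and $\pi'$, so that $\pi$ is the port. Let $w$ be the flip of these two factors, and write $e_{ik}$ for the matrix units of $\pi$.

\textit{Sources.} Take $F$ and $E_{ik}$ from the proof of Lemma \ref{units} and put $E=\sum_iE_{ii}$. Choose $L$ with $L\tr E>1$. By Lemma \ref{embed} there is an injective endomorphism $\psi$ of $K$ such that $K$ contains a direct product $F^L\times\psi(K)$. Iterating, we find that $K$ contains the direct product
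\begin{equation}\label{product}
F^L\times\psi(F^L)\times\dots\times\psi^j(F^L)\times\psi^{j+1}(K)
\end{equation}
for every $j$. The $l$-th factor of $\psi^j(F^L)$ gives matrix units $E^{j,l}_{ik}$ with unit $E^{j,l}$. We call their span a \emph{source} of stage $j$. Put
$$x_{j,l}=1-E^{j,l}+\sum_{i,k}e_{ik}E^{j,l}_{ki}.$$

A \emph{pattern} is a minimal projection in the algebra generated by the $E^{j,l}$ up to some stage, always taken large enough for the elements under discussion. A source is \emph{live} on a pattern if its unit dominates the pattern. After multiplication by a pattern, $\pi$, $\pi'$ and the live sources generate a tensor product of copies of $M_p$. Permutations of the factors are thus represented by unitaries. In these terms $x_{j,l}$ is the transposition of $\pi$ and the source $(j,l)$ if this source is live, and is the identity otherwise.

\textit{The reserve.} We define unitaries $A_j$ and $B_j$ recursively, starting with $A_0=1$. On each pattern, $A_j$ will be a single cycle through $\pi$ and those live sources of stage less than $j$ that have not yet been issued. Put
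$$B_j=x_{j,L}\cdots x_{j,1}A_j.$$
This inserts the live sources of stage $j$ into the cycle. Let $r_j$ be the sum of the patterns on which $B_j$ moves $\pi$. On such a pattern the source $B_j(\pi)$ is \emph{issued} at stage $j$, and $y_j$ is the transposition of $\pi$ and $B_j(\pi)$. On the other patterns put $y_j=1$. Then
$$A_{j+1}=B_jy_j$$
is the cycle with the issued source removed.

\textit{The set $\cS$.} For $g\in K$ put $\mathbf g=(\psi^j(g))_j\in\cE_0^\NN$. The map $g\mapsto\mathbf g$ is a homomorphism. Let $\cS$ consist of the transposition matrices and diagonal sign matrices of $M_4$, together with $\hat u$ for the following $u$: the transposition matrices and diagonal sign matrices of the port, the flip $w$, the sequence $A=(A_j)$, and $\mathbf g$ for $g$ in a finite generating set of $K$.

\textit{Proof of} (S1). Let $\cU$ be the group of Lemma \ref{encode} for $\cR=\cE_0^\NN$. By that lemma, the symmetries in $\cU$ are closed under the operations \eqref{operations}. The group $\cU$ contains $\mathbf g$ for all $g\in K$. Hence it contains $\sigma\mathbf g$, which is the sequence associated with $\psi(g)$. It remains to show that $\cU$ contains $1-2r$, $y$ and $\sigma A$.

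Fix $l$, and regard the elements of the $l$-th copy of $\QQ[F]$ as sequences by means of $g\mapsto\mathbf g$. For $i<k$ put $f_{ik}=e_{ii}E_{kk}+e_{kk}E_{ii}$. This is a Boolean combination of the $e_{ii}$ and the $(1-z_\eta)/2$, so it is derivable. Let $\tau_{ik}\in\cU$ be the product of the transposition matrix $(i\,k)$ of the port and the involution $\eta_i\eta_k$. It commutes with $f_{ik}$, and
$$(1-2f_{ik})\wedge\tau_{ik}=1-f_{ik}+e_{ik}E_{ki}+e_{ki}E_{ik}.$$
The $f_{ik}$ are mutually orthogonal, and the product of these elements over $i<k$ is $(x_{j,l})_j$. Hence $B=(B_j)\in\cU$.

The derivable projections $e_{ii}$ and $Be_{kk}B^{-1}$ all commute, as one sees on each pattern. So $f=\sum_ie_{ii}Be_{ii}B^{-1}$ is derivable. Let $\varrho\in\cU$ be the cyclic shift matrix of the port. On a pattern where $B_j=1$ we have $f_j=\varrho f_j\varrho^{-1}=1$. On any other pattern, $f_j$ says that $\pi$ and $B_j(\pi)$ hold the same value, while $\varrho f_j\varrho^{-1}$ says that their values differ by one modulo $p$. Thus these two projections commute and
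$$1-r=f\cdot\varrho f\varrho^{-1}.$$
So $r$ is derivable. On the range of $r_j$, the element $wB_jwB_j^{-1}w$ is the transposition of $\pi$ and $B_j(\pi)$. Therefore
$$y=(1-2r)\wedge(wBwB^{-1}w)\in\cU,\qquad\sigma A=By\in\cU.$$

\textit{Proof of} (S2) \textit{and} (S3). Patterns commute with the port and with $y_j$, which gives (S2). For $X$ in the port, $r_jy_jXy_j$ is on each pattern either zero or the copy of $X$ in the source issued at stage $j$. It therefore commutes with $M_4$, $\pi$ and $\pi'$. For $i>j$ it commutes with $\psi^i(K)$ by \eqref{product}, and with $A_i$ because $A_i$ fixes all sources issued before stage $i$.

\textit{Proof of} (S4). With respect to the trace, the $E^{j,l}$ are independent events of probability $\tr E$. Let $\xi_j$ be the number of live sources of stage $j$. Then $r_0\cdots r_j$ is the event that $(\xi_0-1)+\dots+(\xi_i-1)\geq0$ for all $i\leq j$. This random walk has positive drift, so with positive probability it is non-negative forever.
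\end{proof}

\subsection{A program that simulates itself}
Fix an admissible substitution $\zeta$ of length $p$ and a supply $(\cS,y,r)$ in an algebra $\cE$ with port $M_p$. Let $D$ be a common denominator of the frequencies $f_\alpha$. Choose a partition of unity $o=(o_\alpha)$ in $M_D$ consisting of diagonal projections with $\tr o_\alpha=f_\alpha$. For an integer $m$, to be chosen below, put
$$N=p^m,\qquad\cR=\cE^{\otimes m}\otimes M_D,\qquad Y_j=y_j^{\otimes m},\qquad R_j=r_j^{\otimes m}.$$
The $m$ ports form a copy of $M_N$, which we index by $\ZZ/N\ZZ$. By (S2), the formula
$$C_j(X)=R_jY_jXY_j$$
defines a $*$-homomorphism $M_N\otimes M_D\to\cR$ with $C_j(1)=R_j$ and $C_j(1\otimes o_\alpha)=R_jo_\alpha$. The algebra $C_j(M_N)$ is the $j$-th \emph{clock}. We write $Y$, $R$ and $C(X)$ for the corresponding sequences.

Let $\Lambda_\alpha\in M_N\otimes M_D$ be obtained from $\Xi(\sP_\alpha)$ in \eqref{xi} by substituting $o$ for $\sP$. The $\Lambda_\alpha$ are diagonal projections with sum $1$. Since $\zeta$ preserves the letter frequencies, $\tr\Lambda_\alpha=f_\alpha$. Hence there is a permutation matrix $\beta\in M_N\otimes M_D$ with
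\begin{equation}\label{beta}
\beta\Lambda_\alpha\beta^*=1\otimes o_\alpha\qquad(\alpha\in\cA).
\end{equation}
Let $\iota=\sum_ke_{k+1,k}\in M_N$. Every permutation is a product of two permutations of order at most two, so we can write $\beta=\beta'\beta''$ and $\iota=\iota'\iota''$ with symmetries $\beta',\beta'',\iota',\iota''$.

Let $\cS_m$ be the family of symmetries in $\cR^\NN$ consisting of
\begin{itemize}
\item the $m$ copies of $\cS$, one in each factor $\cE$;
\item the constants $-1,\beta',\beta'',\iota',\iota''$;
\item constant diagonal sign matrices $\rho_1,\ldots,\rho_n\in M_N$, where $n=\lceil2\log_2m\rceil$.
\end{itemize}
The values of the $\rho_i$ are not yet specified, but the set of gate names does not depend on them. It has $O(m)$ elements. For large $m$ we can thus fix distinct codes in $\{\pm1\}^n$ for the names. A \emph{program} is a list $g^{(0)},\ldots,g^{(N-1)}$ of names. Given a program, we define the $k$-th diagonal entry of $\rho_i$ to be the $i$-th sign in the code of $g^{(k)}$. Every name $g$ then denotes a definite sequence $(g_j)_j$ of unitaries in $M_6\otimes\cR$.

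Whatever the program, (S3) gives
\begin{equation}\label{commute}
C_j(M_N)\text{ commutes with }M_N\otimes M_D\text{ and with }s_i\text{ for all }s\in\langle\cS_m\rangle,\ i>j.
\end{equation}
In particular, for $i>j$ the $j$-th clock commutes with the $i$-th term of every gate and with the range of $C_i$. Define
$$U_j=\sum_{k\in\ZZ/N\ZZ}C_j(e_{k+1,k})\,g^{(k)}_{j+1},\qquad V_j=g^{(N-1)}_j\cdots g^{(1)}_jg^{(0)}_j.$$
By \eqref{commute}, $U_j$ is a unitary in the corner with unit $R_j$. It advances the $j$-th clock and applies one gate. The product of the gates applied during a full turn of this clock is $V_{j+1}$.

\begin{Lemma}[Fixed point]\label{fixed}
If $m$ is large enough, there is a program with $g^{(k)}=1$ for $N/p\leq k<N$ such that
\begin{equation}\label{fixedeq}
V_j=1-R_j+C_j(\beta)U_jC_j(\beta)^*\qquad\text{for all }j\geq0.
\end{equation}
\end{Lemma}
\begin{proof}
We will find one word $W$ in the gate names, of length at most polynomial in $m$, whose value for \emph{every} program is the right hand side of \eqref{fixedeq}. This proves the lemma. Indeed, for large $m$ the length of $W$ is less than $N/p=p^{m-1}$. We then take as our program the letters of $W$, read from right to left, followed by identity gates.

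All words below are formed by the rules of Lemma \ref{cost}, applied in a way that does not depend on the program. The commutations required by these rules hold for every program. Call a symmetry \emph{cheap} if the words so obtained have length bounded by a polynomial in $m$.

By (S1), in each of the $m$ factors the symmetries $y$, $1-2r$ and $\sigma s$ with $s\in\cS$ have cost bounded independently of $m$. Constants are fixed by $\sigma$, so $\sigma s$ has bounded cost for all $s\in\cS_m$. A balanced $\wedge$-product of $m$ terms has depth $\lceil\log_2m\rceil$, so $1-2R$ is cheap. Conjugation by $Y$ consists of $m$ conjugations by symmetries of bounded cost, so it adds $O(m)$ to the cost. Consequently, if a symmetry $s\in M_N\otimes M_D$ is cheap, then so is
$$s^\sharp=(1-2R)\wedge(YsY)=1-R+C(s).$$

For a name $g$, let $\phi_g\in M_N$ be the diagonal projection onto $\{k:g^{(k)}=g\}$. Then $1-2\phi_g$ is the $\wedge$-product of $\pm\rho_1,\ldots,\pm\rho_n$, with signs determined by the code of $g$. It is therefore cheap, and so is $(1-2\phi_g)^\sharp=1-2C(\phi_g)$. Suppose that $g$ is the name of $\gamma[s]$. By \eqref{commute}, $\sigma s$ commutes with $C(\phi_g)$. Hence
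$$\gamma\big[(1-2\phi_g)^\sharp\wedge\sigma s\big]=1-C(\phi_g)+C(\phi_g)\,\sigma g$$
is given by a word of polynomial length. The projections $C(\phi_g)$ are orthogonal, have sum $R$, and commute with all shifted gates. So the product of these $O(m)$ elements over all names $g$ is
$$1-R+\sum_kC(e_{kk})\,\sigma g^{(k)}.$$
Multiplying on the left by $(\iota')^\sharp(\iota'')^\sharp=1-R+C(\iota)$ gives the sequence $(1-R_j+U_j)_j$. Conjugating by $(\beta')^\sharp(\beta'')^\sharp=1-R+C(\beta)$ gives the right hand side of \eqref{fixedeq}. As $(-1)[s]=1\otimes s$, these last factors are also words of polynomial length.
\end{proof}

Fix $m$ and a program as in the lemma. Put $q_j=R_0\cdots R_j$ and $t_j=\tr q_j$. By (S4), $t_j$ decreases to a limit $t_\infty>0$. By \eqref{commute}, the unitary $q_jU_j$ and the projections $q_jC_j(\Lambda_\alpha)$ form a model in the corner of $M_6\otimes\cR$ with unit $q_j$. Let $\Psi_j$ be $t_j$ times its distribution. Thus $\Psi_j$ is computed with the trace of $M_6\otimes\cR$.

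\begin{Proposition}\label{distribution}
For all $j\geq0$,
$$\Psi_j=t_\infty\varphi_\zeta+\sum_{i\geq1}(t_{j+i-1}-t_{j+i})\sum_{\alpha\in\cA}f_\alpha\,\varphi_{\zeta^{mi}(\alpha)}.$$
\end{Proposition}
\begin{proof}
The element $Z=\sum_{k=0}^{N-1}C_j(e_{kk})\,g_{j+1}^{(N-1)}\cdots g_{j+1}^{(k)}$ is unitary in the corner with unit $R_j$ and commutes with $q_j$. Multiplying out, we get
$$ZU_jZ^*=\sum_{k=0}^{N-2}C_j(e_{k+1,k})+C_j(e_{0,N-1})V_{j+1}.$$
Moreover, $Z$ commutes with $C_j(\Lambda_\alpha)$. Both are block diagonal with respect to the $j$-th clock. For $k\geq N/p$ the $k$-th block of $Z$ is $1$. For $k<N/p$ the letter $\zeta^m(\alpha')_k$ does not depend on $\alpha'$, because all words $\zeta(\alpha')$ begin with the same letter. The $k$-th block of $C_j(\Lambda_\alpha)$ is then $0$ or $1$.

If $X$ commutes with the matrix units $q_jC_j(e_{ik})$, then $\tr(q_jC_j(e_{ik})X)=\delta_{ik}N^{-1}\tr(q_jX)$. This applies to the algebra generated by $V_{j+1}$ and the $o_\alpha$. Comparison with \eqref{xi} now gives
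$$\Psi_j=\cI\chi_j,\qquad\text{where }\chi_j(h)=\tr\big(q_j\,h(V_{j+1},o)\big).$$
Split $q_j$ into $q_j-q_{j+1}$ and $q_{j+1}$. By \eqref{fixedeq} both parts commute with $V_{j+1}$, and they also commute with $o$. On the first part $V_{j+1}=1$, and $\tr((q_j-q_{j+1})o_\alpha)=(t_j-t_{j+1})f_\alpha$. On the second part, \eqref{beta} and \eqref{fixedeq} show that $C_{j+1}(\beta)$ conjugates $(U_{j+1},C_{j+1}(\Lambda))$ to $(V_{j+1},o)$. Therefore
$$\Psi_j=\cI\Big((t_j-t_{j+1})\sum_\alpha f_\alpha\varphi_\alpha+\Psi_{j+1}\Big).$$
Iterate this identity $i$ times. By Lemma \ref{inflation} we obtain the first $i$ terms of the series, and the remainder $\cI^i\Psi_{j+i}$ tends to $t_\infty\varphi_\zeta$.
\end{proof}

\subsection{The connection}

\begin{Theorem}[Realization theorem]\label{realization}
Let $\zeta$ be an admissible substitution and let $\eps>0$. There is a model $(U,P)$ in $\QQ[K]$ with distribution
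$$\theta\varphi_\zeta+\sum_{n\geq0}\sum_{\alpha\in\cA}\theta_{n,\alpha}\,\varphi_{\zeta^n(\alpha)},\qquad\theta>1-\eps,\quad\theta_{n,\alpha}\geq0.$$
Consequently, for every self-adjoint $h\in\cF$,
\begin{equation}\label{measure}
\mu_{h(U,P)}=\theta\nu_h+\sum_{n,\alpha}\theta_{n,\alpha}\,\nu_{h,n,\alpha},
\end{equation}
where $\nu_{h,n,\alpha}$ is the normalized eigenvalue counting measure of the finite matrix $\pi_{\zeta^n(\alpha)}(h)$.
\end{Theorem}
\begin{proof}
Use the supply of Proposition \ref{supply}. Then $M_6\otimes\cR$ is a full matrix algebra over $\QQ[K^m]$. Choose $j$ with $t_\infty/t_j>1-\eps/2$. By Lemma \ref{corner} we can transport the $j$-th model of Proposition \ref{distribution} to a corner of $\QQ[K]$ whose unit $q$ has trace greater than $1-\eps/2$. Add $1-q$ to the unitary and to the projection of one letter $\alpha$. This gives a model in $\QQ[K]$ and adds $(1-\tr q)\varphi_\alpha$ to the functional. Finally, the two sides of \eqref{measure} are compactly supported measures with the same moments.
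\end{proof}

\begin{Remark}\label{sharp}
If $\varOmega_\zeta$ has no periodic point, then no model in a corner of $\QQ[G]$ has distribution exactly $\varphi_\zeta$. In such a model, faithfulness of the trace would force the projections $U^{-i}P_\alpha U^i$ to commute, and their products along words not occurring in $\varOmega_\zeta$ to vanish. Pass to a finite quotient of $G$ in which the unit of the corner survives. There these projections generate a finite dimensional commutative algebra normalized by $U$. Its characters give a non-empty finite invariant subset of $\varOmega_\zeta$, a contradiction.
\end{Remark}

\section{Application to spectral theory of the Laplacians on Cayley graphs}\label{application}
We now apply Theorem \ref{realization} to particular substitutions. The first is chosen so that the eigenvalues of all periodic approximants lie in the limiting Cantor set.

Let $\Phi(z)=(z^3-21z)/4$. The factorizations $z^3-21z\mp20=(z\mp5)(z\pm1)(z\pm4)$ show that $\Phi$ maps each of $[-5,-4]$, $[-1,1]$ and $[4,5]$ bijectively onto $[-5,5]$. On these intervals $|\Phi'|\geq9/2$. Hence $\Phi^{-k}([-5,5])$ consists of $3^k$ disjoint intervals of length at most $10(2/9)^k$, each containing three intervals of the next generation. So
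$$J=\bigcap_{k\geq0}\Phi^{-k}([-5,5]),$$
which is the Julia set of $\Phi$, is a Cantor set of Lebesgue measure zero. It satisfies $\Phi^{-1}(J)=J$. It contains the fixed points $0,\pm5$, and hence also $\pm1$ and $\pm4$.

The operator in the next lemma is a symmetrized form of Teplyaev's self-similar walk on a line \cite{Tep}. We include the short computation.

\begin{Lemma}\label{julia}
For every $\eps>0$ there is a self-adjoint $T_0\in\QQ[K]$ with $\spec(T_0)=J$ such that the singular continuous part of $\mu_{T_0}$ has support $J$ and mass greater than $1-\eps$.
\end{Lemma}
\begin{proof}
Take $\cA=\{\mathtt L,\mathtt R\}$ and the admissible substitution $\zeta(\alpha)=\mathtt{LR}\alpha$. Put $(l_{\mathtt L},r_{\mathtt L})=(2,1)$ and $(l_{\mathtt R},r_{\mathtt R})=(1,2)$, and let
$$h=\mathsf l\,\sU\,\mathsf r+\mathsf r\,\sU^*\,\mathsf l,\qquad\mathsf l=\sum l_\alpha\sP_\alpha,\quad\mathsf r=\sum r_\alpha\sP_\alpha.$$
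Thus consecutive sites with letters $\alpha,\alpha'$ are joined by an edge of weight $r_\alpha l_{\alpha'}$. In passing from a cyclic word $w$ to $\zeta(w)$, this edge is replaced by a path through two new sites, with weights $2r_\alpha,1,2l_{\alpha'}$. Each pair of new sites contributes to $z-\pi_{\zeta(w)}(h)$ a diagonal block of determinant $z^2-1$. Since $l_\alpha^2+r_\alpha^2=5$, the Schur complement on the old sites is
$$z-\frac{20z}{z^2-1}-\frac{4}{z^2-1}\pi_w(h)=\frac4{z^2-1}\big(\Phi(z)-\pi_w(h)\big).$$
Hence $\det(z-\pi_{\zeta(w)}(h))=4^{|w|}\det(\Phi(z)-\pi_w(h))$. For a single letter, $\pi_\alpha(h)=2l_\alpha r_\alpha=4$. So the eigenvalues of $\pi_{\zeta^n(\alpha)}(h)$ are the $3^n$ points of $\Phi^{-n}(4)\subset J$.

Each interval of generation $k\leq n$ contains $3^{n-k}$ of these points. By \eqref{frequency}, $\nu_h$ gives this interval mass $3^{-k}$. Thus $\nu_h$ has no atoms and has support $J$. Take $T_0=h(U,P)$ with the model of Theorem \ref{realization}, and apply \eqref{measure}.
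\end{proof}

\begin{Theorem}[Cantor spectrum]\label{cantor}
For every $\eps>0$ there is a self-adjoint $T\in\QQ[G]$ whose support generates $G$ and whose spectrum on $\ell^2(G)$ is the Cantor set $J$. The singular continuous part of $\mu_T$ has mass greater than $1-\eps$, and the rest of $\mu_T$ is pure point.
\end{Theorem}
\begin{proof}
Take $T_0$ from Lemma \ref{julia} for $\eps/2$. Let $\Delta$ be an elementary abelian $2$-group of order greater than $\max\{3,6/\eps\}$, and embed $K\times\Delta$ in $\psi_{00}(K)$. We regard $T_0$ as supported on the first factor. Choose distinct minimal projections $e_a,e_b,e_c\in\QQ[\Delta]$ and put
$$T=(1-e_a-e_b-e_c)T_0+\sum_{s\in\{a,b,c\}}e_s\,s\,e_s.$$
Each $s\in\{a,b,c\}$ moves the vertex $00$, so $\Delta$ and $s\Delta s$ commute and intersect trivially. Thus $(e_sse_s)^2=e_s\cdot se_ss$ is a projection, and $\spec(e_sse_s)\subset\{0,\pm1\}\subset J$. The four summands of $T$ lie in orthogonal corners, and the first corner contributes $(1-3/|\Delta|)\mu_{T_0}$ to $\mu_T$. This proves the spectral statements. The summands are supported in distinct cosets of $K$, and the coefficient of $s$ in $e_sse_s$ is $|\Delta|^{-2}$. So the support of $T$ contains $a$, $b$ and $c$.
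\end{proof}

We turn to the Schreier graphs. The subshift of \cite{GLN} is generated by the admissible substitution
\begin{equation}\label{lysenok}
\zeta:\quad\mathtt a\mapsto\mathtt{ax},\quad\mathtt x\mapsto\mathtt{ay},\quad\mathtt y\mapsto\mathtt{az},\quad\mathtt z\mapsto\mathtt{ax},
\end{equation}
see \cite[Section 2.5]{GLN}. Put $\mathsf Q_a=\sP_{\mathtt a}$, $\mathsf Q_b=\sP_{\mathtt x}+\sP_{\mathtt y}$, $\mathsf Q_c=\sP_{\mathtt x}+\sP_{\mathtt z}$ and $\mathsf Q_d=\sP_{\mathtt y}+\sP_{\mathtt z}$. For real weights $t,u,v,w$ let
$$h=th_a+uh_b+vh_c+wh_d,\qquad h_s=\sU\mathsf Q_s+\mathsf Q_s\sU^*+1-\mathsf Q_s-\sU\mathsf Q_s\sU^*.$$
The operators $\pi_\omega(h)$, $\omega\in\varOmega_\zeta$, are the Laplacians with these weights on the two-ended Schreier graphs of $G$ studied in \cite[Proposition 4.1]{GLN}. Call the weights \emph{anisotropic} if $t(u+v)(u+w)(v+w)\neq0$ and $u,v,w$ are not all equal. By \cite[Theorem 4.2]{GLN}, the common spectrum $\Sigma$ of these operators is then a Cantor set of Lebesgue measure zero. They are ergodic Jacobi operators with non-vanishing off-diagonal entries, so their density of states $\nu_h$ has no atoms and has support $\Sigma$ (see \cite[Chapter 5]{Tes}). In particular, $\nu_h$ is singular continuous.

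\begin{Theorem}[Schreier spectra in the regular representation]\label{schreier}
For every $\eps>0$ there are $\theta>1-\eps$ and self-adjoint $T_a,T_b,T_c,T_d\in\QQ[K]$ such that, for all anisotropic weights, the operator $T=tT_a+uT_b+vT_c+wT_d$ has the following properties.

(a) The continuous part of $\mu_T$ is $\theta\nu_h$.

(b) The spectrum of $T$ is the union of $\Sigma$ and a countable set of eigenvalues with no accumulation point outside $\Sigma$.
\end{Theorem}
\begin{proof}
Put $T_s=h_s(U,P)$ with the model of Theorem \ref{realization}. Then (a) follows from \eqref{measure}. For (b) it suffices to show that the eigenvalues of $\pi_{\zeta^n(\alpha)}(h)$ lie within distance $O(2^{-n/2})$ of $\Sigma$.

By induction, for $n\geq1$ we have $\zeta^n(\alpha)=\mathbf p_n\mathtt s$, where $\mathbf p_n$ does not depend on $\alpha$ and $\mathtt s\in\{\mathtt x,\mathtt y,\mathtt z\}$. The word $\mathbf p_n\mathtt s\mathbf p_n$ occurs in $\varOmega_\zeta$ by \cite[Lemma 2.2]{GLN}. So every arc of the cyclic word $\zeta^n(\alpha)$ occurs in $\varOmega_\zeta$. Let $f$ be a unit eigenvector with eigenvalue $\lambda$, and let $I$ run over the $2^n$ arcs of length $2^{n-1}$. Only the ends of $I$ contribute to $(\pi_{\zeta^n(\alpha)}(h)-\lambda)1_If$. Hence
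$$\sum_I\|1_If\|^2=2^{n-1},\qquad\sum_I\|(\pi_{\zeta^n(\alpha)}(h)-\lambda)1_If\|^2=O(1).$$
So some $1_If$ is an approximate eigenvector with relative error $O(2^{-n/2})$. For large $n$ it can be copied to an occurrence of a neighborhood of $I$ in some $\omega\in\varOmega_\zeta$.
\end{proof}

\begin{Theorem}[Spectral types of unweighted Cayley graphs]\label{types}
Let $\Gamma$ be $G$, or any finitely generated group containing $K$, and let $\eps>0$. Each of the following statements holds for some finite symmetric generating set $S$ of $\Gamma$.

(a) There is an open interval $I$ such that $\spec(A_S)\cap I$ is an affine image of the Cantor set $J$, and the singular continuous part of $\mu_S$ gives $I$ mass greater than $1-\eps$.

(b) The absolutely continuous part of $\mu_S$ has mass greater than $1-\eps$.

(c) The pure point part of $\mu_S$ has mass greater than $1-\eps$.
\end{Theorem}
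\begin{proof}
By Lemma \ref{embed}, Proposition \ref{unweighted} applies with $H=K$. We use it and the preceding results with $\eps/2$. For (a), let $T$ be a positive multiple of the element $T_0$ of Lemma \ref{julia} with integer coefficients. For (b), apply Theorem \ref{realization} to the one-letter substitution $\alpha\mapsto\alpha\alpha$. The density of states of $\sU+\sU^*$ is the arcsine law on $[-2,2]$, and we let $T$ be a positive multiple of $U+U^*$ with integer coefficients. For (c), take $T=0$.
\end{proof}

The obstruction in Remark \ref{sharp} comes from residual finiteness. It disappears in a slightly larger group.

\begin{Theorem}[Purely singular continuous spectrum in an interval]\label{pure}
There is a finitely generated $2$-group $\Gamma$ of intermediate growth with the following property. For all anisotropic integer weights there are a finite symmetric generating set $S$ of $\Gamma$ and an open interval $I$ such that $\spec(A_S)\cap I$ is an affine image of $\Sigma$, and the spectrum of $A_S$ in $I$ is purely singular continuous.
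\end{Theorem}
\begin{proof}
Let $\xi=1^\infty$. For each $\eta$ in the orbit $G\xi$ take a dihedral group of order $8$ generated by involutions $X_\eta,Z_\eta$. Form the central product of these groups, with common center $\{1,z\}$. Let $\widehat G$ be its semidirect product with $G$, which permutes the factors. This is a finitely generated $2$-group. Its quotient by $\{1,z\}$ is the permutational wreath product of $C_2^2$ and $G$ over $G\xi$, which has intermediate growth by \cite{BE}. Hence so does $\widehat G$.

We construct a supply with $p=2$ and $r=1$ in
$$\cE=M_4\otimes M_2\otimes\tfrac{1-z}2\,\QQ[\widehat G].$$
In the last factor $X_\eta$ and $Z_\eta$ anticommute and generate a unital copy of $M_2$. Choose $g\in K$ with $g\xi\neq\xi$, say with $g\xi$ beginning with $1^k0$. Put $\psi=\psi_{1^{k+1}}$ and $\xi_j=\psi^j(g)\xi$. Then $\xi_j\neq\xi$, and $\psi^i(K)$ fixes $\xi_j$ for $i>j$. Let $X,Z$ be the real Pauli matrices of the port $M_2$. The flip of the port and the copy of $M_2$ at $\xi_j$ is
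$$y_j=(Z\wedge X_{\xi_j})(X\wedge Z_{\xi_j})(Z\wedge X_{\xi_j}).$$
Let $\cS$ consist of the transposition matrices and diagonal sign matrices of $M_4$, together with $\hat u$ for $u=X,Z,X_\xi,Z_\xi$ and for $u=(\psi^j(s))_j$, where $s$ runs over a finite generating set of $K$. The sequences $(X_{\xi_j})_j$ and $(Z_{\xi_j})_j$ are the conjugates of $X_\xi$ and $Z_\xi$ by $(\psi^j(g))_j$. So Lemma \ref{encode} gives (S1). The stated properties of $\xi_j$ give (S3), and (S2) and (S4) are trivial.

Apply Proposition \ref{distribution} to the substitution \eqref{lysenok}. All $t_j$ equal $1$, so we get a model with distribution exactly $\varphi_\zeta$. By Lemma \ref{units} it can be placed in a corner $q\,\QQ[H]\,q$, where $H=F\times\widehat G^m$ and $F$ is a finite $2$-group. Put $\Gamma=H\times G$. Given the weights, let $T=h(U,P)+M(1-q)$ with an integer $M>\max\Sigma$. Then $\mu_T=(\tr q)\nu_h+(1-\tr q)\delta_M$. Apply Proposition \ref{unweighted} to a positive multiple of $T$ with integer coefficients, and let $I$ be a small neighborhood of the convex hull of the image of $\Sigma$.
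\end{proof}

\section{Outlook}
We close with three questions that the method leaves unanswered.

\textit{The standard generators.} By Theorem \ref{types}, the spectral type of a Cayley graph of $G$ depends strongly on the generating set. Our generating sets are designed for the purpose, and we obtain no information about the spectral measure of $a+b+c+d$ on $\ell^2(G)$.

\textit{Eigenvalues.} Remark \ref{sharp} excludes an exact copy of an aperiodic subshift in $\QQ[G]$. It does not exclude a self-adjoint element of $\RR[G]$ with Cantor spectrum and without eigenvalues. We do not know whether such an element exists.

\textit{Other substitutions.} The choice of $\beta$ in \eqref{beta} uses that the letter frequencies are rational. It would be interesting to know whether the density of states of the Fibonacci Hamiltonian is also a component of a spectral measure on $G$.

\end{document}
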